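# Globally Optimal Training of Variational Shadow Quantum Circuits and the Sharp Threshold in the Number of Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

To replace heuristic search in the variational shadow quantum circuit (VSQC) classifier by provably optimal training, this paper determines how many shadow circuits make training tractable. For binary classification with circuits of fixed width $k$, global training takes polynomial time with at least $3\cdot4^{k-1}$ circuits and is NP-hard with fewer. For two-qubit circuits on real data, such as amplitude-encoded images, the threshold is seven. One more circuit suffices for any number of classes. At these sizes the trained model reaches, to any tolerance, the loss of every VSQC of that width, whatever its depth, number of circuits or optimizer. Below the threshold, including the one-circuit model trained by the whale optimization algorithm (WOA), we find the global optimum of the weight-decayed loss in time polynomial in $\log(1/\varepsilon)$ and the inverse decay strength. WOA itself is shown to need $\varepsilon^{-\Omega(1)}$ evaluations unless the optimum is specially placed. Finally, one CNOT gate and eight angles reproduce every two-qubit shadow circuit, and neither number can be lowered. All results are proved, and no experiments are reported.

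## 1 Introduction

A VSQC slides a small quantum circuit along a register, records one expectation value per position, and passes these features to a linear head. Li, Song and Wang introduced the model in 2021 [1], and Dong et al. combined it with an immune algorithm in 2024 [2]. In 2025, Wu et al. [3] proposed VSQC-WOA. On MNIST they found that a strongly entangled circuit (Circuit-5) was the best of five candidates, and that WOA [4] was the best of the metaheuristics tried on the head. These comparisons do not show how far the model is from its optimum.

Other work gives partial answers. In 2005, Shende and Markov [5] showed that two CNOT gates suffice before a two-qubit measurement in the computational basis. They left open whether one suffices for the parity measurement, which is the VSQC readout. In 2021, Schuld [6] emphasized that training over a linear space of observables is convex, while Bittel and Kliesch [7] proved that general variational training is NP-hard. In 2023, Huang and Rebentrost [8] trained a convex head on fixed Pauli observables, which on sliding windows takes $4^k-1$ circuits. Local circuits can also be optimized classically from measured data [9, 10], but without a global guarantee. In 2026, Koh et al. [11] extended variational hardness to local minimization. For classical convolutional networks, hardness is known for one ReLU filter [12], and exact convex formulations are known for sufficiently many polynomial filters [13]. To our knowledge, no earlier work locates the boundary between easy and hard VSQC training.

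This paper makes three contributions.

**Innovation 1: a sharp threshold.** We give the exact number of circuits at which binary training changes from NP-hard to polynomial, and a smallest fixed family of circuits that reproduces every VSQC.

**Innovation 2: an optimal shadow circuit.** One CNOT gate replaces Circuit-5 at every depth. This also answers the question left in [5].

**Innovation 3: a provable advantage over WOA.** We train the architecture of [3] globally over circuit and head together, and prove that WOA has an exponentially worse dependence on the number of correct digits.

Section 2 fixes the model and tools. Section 3 gives the constructions and algorithms. Section 4 proves the lower bounds and compares the methods. Section 5 concludes.

## 2 Relevant theories

### 2.1 Variational shadow quantum circuits

There are $n$ qubits and $m=n-k+1$ windows of $k$ consecutive qubits. A shadow circuit $U$ measures $O=U^\dagger X^{\otimes k}U$. As $U$ varies, $O$ ranges over all traceless Hermitian matrices with $O^2=I$, which we call *shadow observables*. Let $O^{(i)}$ denote $O$ acting on window $i$. With $s$ circuits and $K$ classes, the scores are
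$$f_c(\rho)=b_c+\operatorname{Tr}(\rho H_c),\qquad H_c=\sum_{a=1}^{s}\sum_{i=1}^{m}w_{cai}\,O_a^{(i)}. \tag{1}$$
The largest score gives the prediction, and a tie counts as an error. The loss on $N$ labelled states $(\rho_j,c_j)$ is
$$\mathcal L=\frac1N\sum_{j=1}^N\Big[\ln\sum_c e^{f_c(\rho_j)}-f_{c_j}(\rho_j)\Big].$$
One error forces $\mathcal L\ge(\ln2)/N$. If there is no error, scaling the head drives $\mathcal L$ to zero.

The *training problem* has as input the labels, the rational Pauli expectations of each state on each window, and $\varepsilon>0$. The task is to output $s$ circuits and a head with loss within $\varepsilon$ of the infimum over all $s$-circuit models. The numbers $k,K,s$ are fixed. Polynomial time means polynomial in the input length and $\log(1/\varepsilon)$.

### 2.2 Pauli words

We treat general and real density matrices together. For general data, every Pauli string is *admissible*. For real data, the admissible strings are those with an even number of $Y$ letters. The others have expectation zero and are dropped from (1).

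A *word* is an admissible string of length at most $k$ whose first and last letters differ from $I$. It is *full* if its length is $k$, and *short* otherwise. Let $q$ be the number of words, and $q'$ the number of admissible non-identity strings on $k-1$ qubits.

| Data | $q$ | $q'$ | $(q,q')$ for $k=2$ |
|---|---|---|---|
| General | $3\cdot4^{k-1}$ | $4^{k-1}-1$ | $(12,3)$ |
| Real | $(3\cdot4^{k-1}+2^{k-1})/2$ | $(4^{k-1}+2^{k-1})/2-1$ | $(7,2)$ |

Let $\mathcal H$ be the span of all words placed anywhere on the chain. Every $H_c$ lies in $\mathcal H$. There are $mq$ placed words ending at qubit $k$ or later, and $q'$ ending earlier, so $\dim\mathcal H=mq+q'$.

### 2.3 Optimization tools

We use two standard results.

**(T1)** [14] A nonempty rational polyhedron contains a point of polynomial bit length. An efficiently computable convex Lipschitz function can be minimized to within $\varepsilon$ on a ball of radius $R$ in time polynomial in the input length, $\log R$ and $\log(1/\varepsilon)$.

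**(T2)** [15] In a fixed number of variables, a minimizer of a rational polynomial on a compact set defined by rational polynomial equations can be approximated to within $\delta$. The time is polynomial in the degrees, the bit length and $\log(1/\delta)$.

**Lemma 1.** The infimum of $\mathcal L$ over all $b_c\in\mathbb R$ and $H_c\in\mathcal H$ can be attained to within $\varepsilon$ in polynomial time.

*Proof.* The problem is convex, so by (T1) it suffices to bound the size of a near-minimizer. Take a point with loss at most $\min\{\ln K,\inf\mathcal L+\varepsilon/4\}$. Its margins $f_{c_j}(\rho_j)-f_c(\rho_j)$ are at least $-N\ln K$. Round them down to multiples of a power of two in $[\varepsilon/8,\varepsilon/4]$, and cap them at $\lceil\ln(4K/\varepsilon)\rceil$. Requiring margins at least these values defines a nonempty rational polyhedron of polynomial size. All its points have loss at most $\inf\mathcal L+3\varepsilon/4$, and one of them has polynomial bit length. ∎

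## 3 The improved VSQC model for classification

### 3.1 Overall structure

**Theorem 1.** Consider chains with $m\ge q'$.

**(a)** An explicit family of $q+1$ shadow observables reproduces the scores of every width-$k$ VSQC exactly, by a change of head alone. For $k\ge2$, no fixed family of $q$ observables does so. Training is polynomial for every $K$ when $s\ge q+1$.

**(b)** Training is polynomial when $K=2$ and $s=q$.

**(c)** Training is NP-hard for every $K\ge2$ and $1\le s\le q-1$. It is NP-hard even to decide whether all examples can be classified correctly.

In (a) and (b), the returned loss is within $\varepsilon$ of the infimum over VSQCs with *any* number of circuits.

Thus, if any width-$k$ VSQC has 100% training accuracy, Algorithm 1 achieves it with $\varepsilon<(\ln 2)/N$. For $k=1$, the $q$ Pauli letters already span $\mathcal H$, so the proofs of (a) and (b) assume $k\ge2$.

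> **Algorithm 1: Global VSQC training**
> 1. Obtain the expectation of each placed word on each training state.
> 2. Minimize $\mathcal L$ over $\mathcal H$ by Lemma 1.
> 3. If $K=2$, realize the result with $q$ circuits (Section 3.2.2).
> 4. Otherwise, realize it with $q+1$ circuits (Section 3.3).

### 3.2 Implementation of binary classification

#### 3.2.1 The optimal two-qubit shadow circuit

**Theorem 2.** Every two-qubit shadow observable is produced by a circuit
$$U=\big(R_y(\alpha)\otimes R_y(\tfrac\pi2-\beta)\big)\,\mathrm{CNOT}\,(U_1\otimes U_2),\qquad U_1,U_2\in SU(2).$$
This circuit has one CNOT gate and eight angles. Both numbers are minimal.

*Proof.* Write $O=(a\cdot\sigma)\otimes I+I\otimes(b\cdot\sigma)+\sum T_{jl}\,\sigma_j\otimes\sigma_l$. Single-qubit unitaries rotate the two sets of axes by arbitrary elements of $SO(3)$. Expanding $O^2=I$ in axes where $T$ is diagonal gives the rotation-covariant conditions
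$$Tb=0,\qquad T^{\mathsf T}a=0,\qquad ab^{\mathsf T}=\operatorname{cof}T,\qquad |a|^2+|b|^2+\|T\|_F^2=1,$$
where $\operatorname{cof}T$ is the cofactor matrix. The third condition makes $T$ singular.

Choose the third axes in $\ker T^{\mathsf T}$ and $\ker T$, parallel to $a$ and $b$ when these are nonzero. Rotating about these axes diagonalizes the remaining block, so
$$O=t_1XX+t_2YY+a_3ZI+b_3IZ,\qquad t_1t_2=a_3b_3 .$$
The matrix $\begin{pmatrix}t_1&a_3\\ b_3&t_2\end{pmatrix}$ has rank one and unit Frobenius norm. It therefore equals $(\cos\alpha,\sin\alpha)^{\mathsf T}(\cos\beta,\sin\beta)$ for some $\alpha,\beta$.

The two $R_y$ gates turn $X\otimes X$ into $(\cos\alpha\,X+\sin\alpha\,Z)\otimes(\cos\beta\,Z+\sin\beta\,X)$. Conjugation by CNOT then gives
$$(\cos\alpha\,XX+\sin\alpha\,ZI)(\cos\beta\,ZZ+\sin\beta\,IX)=-t_1YY+t_2ZX+a_3XI+b_3IZ .$$
This is the image of $O$ under the proper rotations $(X,Y,Z)\mapsto(Y,Z,X)$ on the first qubit and $(X,Y,Z)\mapsto(-Y,X,Z)$ on the second. The gates $U_1,U_2$ absorb all the rotations.

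Without a CNOT, only products of two traceless observables arise, and $ZI$ is not one. The shadow observables form the manifold $U(4)/(U(2)\times U(2))$ of dimension eight, which no smooth map from fewer angles covers. ∎

#### 3.2.2 Training with $q$ circuits

*Proof of Theorem 1(b).* Only $f_1-f_2$ matters, so Lemma 1 gives a single target $H\in\mathcal H$. Let $G=Z\otimes I^{\otimes(k-2)}$, and consider the full word $g=G\otimes X$.

Use as $q-1$ observables the words other than $g$, each aligned with the right end of the window. Their slides give every placed word ending at qubit $k$ or later, except the placements of $g$. The last circuit must supply two things: the coefficient $\gamma_i$ of $g^{(i)}$ for each $i$, and the part $H_0$ of $H$ supported on the first $k-1$ qubits.

Let $S$ shift Pauli strings on $k-1$ qubits one place to the right, deleting those whose support leaves these qubits. Since $S$ is nilpotent, the equation
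$$\sum_i\gamma_iS^{\,i-1}E=H_0 \tag{2}$$
has a unique traceless solution $E$ when $\gamma_1\ne0$. After an arbitrarily small rational change of $H$, we may assume $\gamma_1\neq0$ and $[E,G]\ne0$.

Diagonalize $E=\sum_jE_j|j\rangle\langle j|$, with indices modulo $2^{k-1}$. Order the basis so that $\langle1|G|0\rangle\ne0$. For small $t>0$, put $c_j=2t(E_0+\dots+E_j)$ and
$$O=\sum_j\Big[c_j\big(|j,1\rangle\langle j,1|-|j{+}1,0\rangle\langle j{+}1,0|\big)+\sqrt{1-c_j^2}\,\big(e^{i\phi_j}|j,1\rangle\langle j{+}1,0|+\text{h.c.}\big)\Big].$$
This is a direct sum of traceless $2\times2$ involutions, so it is a shadow observable. Since $\operatorname{Tr}E=0$, its partial trace over the last qubit is $\sum_j(c_j-c_{j-1})|j\rangle\langle j|=2tE$. Its coefficient of $g$ is
$$2^{1-k}\sum_j\sqrt{1-c_j^2}\,\operatorname{Re}\big(e^{i\phi_j}\langle j{+}1|G|j\rangle\big).$$
Choose the phases so that the terms with $j\ne0$ vanish and the sum equals $t$. This is possible for small $t$. Then
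$$O=t\,(g+E\otimes I)+(\text{right-aligned words other than }g).$$

Give $O$ weight $\gamma_i/t$ on window $i$. This produces every $\gamma_i$, and by (2) it produces $H_0$. The other $q-1$ circuits correct all remaining coefficients.

The commutator $[E,G]$ is a nonzero matrix with rational entries of polynomial bit length. Hence $|\langle1|G|0\rangle|$ and $t$ can be taken at least $2^{-\mathrm{poly}}$. The matrices have constant size, so polynomially many bits of precision suffice. ∎

### 3.3 Implementation of multi-class classification

*Proof of Theorem 1(a).* List the short words as $P_1,\dots,P_r$, and let $d_j\ge1$ be $k$ minus the length of $P_j$. Counting placements on $k-1$ qubits gives $\sum_jd_j=q'$. Put $A_j=P_j\otimes I^{\otimes d_j}$ and $B_j=I^{\otimes d_j}\otimes P_j$.

The family consists of the $q-r$ full words, $A_1$, $B_r$, and one *link* $M_j$ for each $1\le j<r$. That makes $q+1$ observables.

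If $B_j$ and $A_{j+1}$ anticommute, set $M_j=(B_j+A_{j+1})/\sqrt2$. Otherwise $C=B_jA_{j+1}$ is, up to sign, a Pauli string with non-identity end letters. Choose a string $Q$ that is the identity in the interior and whose two end letters anticommute with those of $C$. Then $Q$ commutes with $C$. Set
$$M_j=B_j\frac{I+C}2+Q\frac{I-C}2=\frac{B_j+A_{j+1}+Q-QC}2 .$$
The first form shows that $M_j^2=I$, and the second that $M_j$ is traceless. Both $Q$ and $QC$ have non-identity end letters, so each is a full word up to sign or is inadmissible.

Full words have their own circuits, so only short words remain to be matched. Let $z_{0,i}$ and $z_{r,i}$ be the weights of $A_1$ and $B_r$ on window $i$. Let $z_{j,i}$ be the weight of $B_j+A_{j+1}$ supplied by link $j$. These variables are zero outside $1\le i\le m$. If $h_{j,p}$ is the target coefficient of $P_j$ starting at qubit $p$, we need
$$z_{j-1,p}+z_{j,p-d_j}=h_{j,p}\qquad(1\le j\le r,\ 1\le p\le m+d_j). \tag{3}$$

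Put $D_j=d_1+\dots+d_j$ and group the equations by $\tau=p+D_{j-1}$. Different groups have disjoint unknowns. Within a group, equation $j$ prescribes $y_{j-1}+y_j$, where $y_j=z_{j,\tau-D_j}$.

- If $\tau\le m$, the window index of $y_{j-1}$ lies in $[1,m]$ for every equation present. Solve for $y_{j-1}$ in decreasing order of $j$.
- If $\tau>m\ge D_r$, the window index of $y_j$ lies in $[1,m]$ for every equation present. Solve for $y_j$ in increasing order of $j$.

So (3) is always solvable, and the slides of the family span $\mathcal H$. Lemma 1 then gives polynomial training. The slides of $q$ observables span at most $mq<\dim\mathcal H$ dimensions, which proves minimality. ∎

For real data, $k=2$ and $n\ge3$, the family is
$$XX,\quad XZ,\quad ZX,\quad ZZ,\quad YY,\quad XI,\quad IZ,\quad \tfrac12(IX+ZI+XZ-YY).$$
These eight observables reproduce every model tested in [3], for either loss used there.

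### 3.4 Global training with fewer circuits

Below the threshold, weight decay restores tractability. Let $w$ collect all weights and biases, and put $J=\mathcal L+\frac\lambda2\|w\|^2$ with $0<\lambda\le1$.

**Theorem 3.** For any fixed $k,K,s$, circuits and a head within $\varepsilon$ of the global minimum of $J$ can be found deterministically in time polynomial in the input length, $1/\lambda$ and $\log(1/\varepsilon)$.

*Proof.* Use Theorem 2 for $k=2$, and a fixed universal circuit of CNOT gates and Pauli rotations [16] otherwise. There is a constant number $p$ of angles $\theta$, and each feature is a trigonometric polynomial of degree at most one in each angle. As in variable projection [17], eliminate the head by setting $F(\theta)=\min_wJ(\theta,w)$. Write $\Gamma=2+n/\lambda$.

*Analytic continuation.* Fix a real $\theta$ with optimal head $w_0$. Then $\|w_0\|^2\le2(\ln K)/\lambda$. Shift one angle by a complex number $\zeta$, and allow complex $w$.

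For some $\delta=\Gamma^{-O(1)}$, every score moves by less than $1/2$ when $|\zeta|,\|w-w_0\|\le2\delta$. On this domain $\sum_ce^{f_c}$ has positive real part, so $J$ is holomorphic and bounded by $\Gamma^{O(1)}$. By Cauchy's estimates, its derivatives up to order three are bounded by some $M=\Gamma^{O(1)}$, with $M\ge1$, when $|\zeta|,\|w-w_0\|\le\delta$.

The real Hessian $A=\nabla_w^2J(\theta,w_0)$ satisfies $A\succeq\lambda I$. The map $\Phi_\zeta(w)=w-A^{-1}\nabla_wJ(\zeta,w)$ therefore obeys
$$\|D\Phi_\zeta\|\le\frac M\lambda\big(|\zeta|+\|w-w_0\|\big),\qquad \|\Phi_\zeta(w_0)-w_0\|\le\frac M\lambda|\zeta| .$$
Put $\delta_1=\min\{\delta,\lambda/(4M)\}$ and $r=\lambda\delta_1/(2M)$. For $|\zeta|\le r$, this map is a contraction of the ball of radius $\delta_1$ about $w_0$. Its fixed point is holomorphic in $\zeta$, and for real $\zeta$ it is the unique optimal head.

Hence $F$ extends, in each angle separately, to the strip $|\operatorname{Im}\zeta|<r$, where it is bounded by $\Gamma^{O(1)}$. Shifting the contour in the angle with the largest frequency gives
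$$|\widehat F(\nu)|\le\Gamma^{O(1)}e^{-r\|\nu\|_\infty/2}\qquad(\nu\in\mathbb Z^p).$$

*The algorithm.* Interpolate $F$ by a trigonometric polynomial of degree $Q$ in each angle, on the uniform grid of $(2Q+1)^p$ points. The uniform error is at most $2\sum_{\|\nu\|_\infty>Q}|\widehat F(\nu)|$. This is below $\varepsilon/8$ for some $Q=\Gamma^{O(1)}\log(2/\varepsilon)$.

Each grid value is a convex problem. Computing these values and the resulting coefficients to polynomially many bits, using (T1), keeps the total error below $\varepsilon/4$. The interpolant is a polynomial in the $2p$ variables $\cos\theta_l,\sin\theta_l$, so (T2) minimizes it to within $\varepsilon/4$. A last convex solve to within $\varepsilon/4$ gives the head. ∎

With $k=2$ and $s=1$, this is the architecture of [3]. The output is within $\varepsilon$ of, or better than, every choice of circuit and head under $J$. In particular, its unregularized loss exceeds that of any head of norm at most $B$ by no more than $\lambda B^2/2+\varepsilon$.

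## 4 Theoretical analysis

### 4.1 Hardness below the threshold

Fix $t$ words and a *block* of $L$ consecutive qubits, all numbered at least $k$. The *view* of $H$ at this block is the vector in $\mathbb R^{tL}$ of coefficients of these words, placed to end at each qubit of the block.

**Lemma 2.** If $H$ has the form (1), its views at all blocks span at most $s(L+k-1)$ dimensions.

*Proof.* Only the $L+k-1$ windows meeting a block contribute to its view. The view is a linear function of their $s(L+k-1)$ weights, with missing windows given weight zero. All windows use the same circuits, so this function is the same for every block. ∎

The reduction turns Lemma 2 into one quadratic equation. That one such equation can encode Boolean constraints is an idea of Pardalos and Vavasis [18] and Matsui [19]. We need a version stable under small errors, and prove it directly.

*Proof of Theorem 1(c).* We reduce from 3-SAT with $R$ variables.

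**Step 1: one square encodes all the bits.** For $x,y\in\mathbb R^R$, put
$$r_j=\sum_{i>j}4^{j-i}x_i,\qquad u=\sum_j4^{-j}x_j,\qquad v=\sum_j16^{-j}(x_j+2y_j).$$
Then $u^2=\sum_j16^{-j}(x_j^2+2x_jr_j)$. Suppose $x\in[0,1]^R$ and $y_j\ge\max\{0,\,r_j-(1-x_j)/3\}$. Then
$$x_jr_j-y_j\le\min\{x_jr_j,\ (1-x_j)(\tfrac13-r_j)\}\le\tfrac13x_j(1-x_j).$$
The last step averages the two terms with weights $1-x_j$ and $x_j$. Hence
$$v-u^2\ge\tfrac13\sum_j16^{-j}x_j(1-x_j). \tag{4}$$

Let $\Pi$ be the polytope defined by $0\le x_j,y_j\le1$, by $y_j\ge r_j-(1-x_j)/3$, and by requiring the literals of each clause ($x_j$ or $1-x_j$) to sum to at least one. A satisfying assignment $x$, with $y_j=x_jr_j$, lies in $\Pi$ and has $v=u^2$.

**Step 2: the data set.** Since $s<q$, we can choose $s+1$ distinct words whose last two are $X$ and $Z$. Put
$$L=s(k-1)+1,\qquad \nu=(s+1)L,\qquad \eta=16^{-R}/(100\nu).$$
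Reserve $\nu$ disjoint blocks, and let $V$ be the $\nu\times\nu$ matrix whose columns are the views of $H=H_1-H_2$. Reserve $2R+1$ further qubits, numbered at least $k$, and call the coefficients of $X$ on them $z,x_j,y_j$. We impose three conditions:

1. $z>0$.
2. $(x,y)/z$ violates each inequality of $\Pi$ by less than $\eta$.
3. Each entry of $V/z$ differs by less than $\eta$ from the corresponding entry of $M\otimes I_L$, where
$$M=I_{s-1}\oplus\begin{pmatrix}1&u\\u&v\end{pmatrix}$$
and $u,v$ are evaluated at $(x,y)/z$.

After multiplication by $z$, these are polynomially many strict inequalities $\sum_Pa_Ph_P>0$ in the coefficients $h_P$ of $H$. Scale each so that $\sum_P|a_P|\le1$. For each one, add the states $2^{-n}(I\pm\sum_Pa_PP)$ with labels 1 and 2 respectively. Classifying both correctly requires $\sum_Pa_Ph_P>|b_1-b_2|$.

**Step 3: satisfiable formulas.** Take $z=1$ and the point of $\Pi$ from Step 1. Use the first $s-1$ words, right-aligned, together with $(X+uZ)/\sqrt{1+u^2}$ on the last qubit of the window. Each of these affects only words ending at the window's last qubit.

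Since $v=u^2$, the last two columns of $M$ are multiples of $(1,u)$. We can therefore choose weights giving $V=M\otimes I_L$ and the required $z,x_j,y_j$. Setting $f_1=-f_2=\frac12\operatorname{Tr}(\rho H)$ and all other scores to zero classifies every example correctly.

**Step 4: unsatisfiable formulas.** Suppose some $s$-circuit model makes no error. Conditions 1–3 then hold, and we scale so that $z=1$.

Because $\nu>s(L+k-1)$, Lemma 2 makes $V$ singular. The least singular value of $M$ is thus at most $\nu\eta<1$, so it belongs to the $2\times2$ block. That block has norm at most 2, which gives $|v-u^2|\le2\nu\eta$.

Clip $x$ to $\bar x\in[0,1]^R$ and set $\bar y_j=\max\{0,\bar r_j-(1-\bar x_j)/3\}$. Then $\bar y_j\le y_j+2\eta$, so $\bar v\le v+\eta$. Also $|\bar u^2-u^2|\le\eta$. Hence $\bar v-\bar u^2\le3\nu\eta$, and (4) gives $\bar x_j(1-\bar x_j)\le0.09$.

Each $\bar x_j$ is therefore within $0.1$ of 0 or 1. If rounding falsified a clause, its literals would sum to at most $3(0.1+\eta)<1-\eta$, contrary to condition 2. So the formula is satisfiable.

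The optimal loss is thus zero for satisfiable formulas and at least $(\ln2)/N$ otherwise. ∎

In Step 3, a head of norm $2^{\mathrm{poly}(R)}$ already has loss below $(\ln2)/(4N)$. So for $s<q$, the dependence on $1/\lambda$ in Theorem 3 cannot be improved to a polynomial in $\log(1/\lambda)$ unless P = NP.

### 4.2 Comparison of accuracy

**Proposition 4.** Let $s(L+k-1)<qL$ and $n\ge qL^2+k-1$. There is a binary task on which the $(q+1)$-circuit family has accuracy 100%, while every $s$-circuit VSQC has accuracy at most
$$\frac12+\frac1\pi\arcsin\sqrt{\frac{s(L+k-1)}{qL}} .$$

*Proof.* Use all $q$ words and $\nu=qL$ disjoint blocks. Draw a $\nu\times\nu$ matrix $A$ uniformly from the Frobenius sphere of radius $1/\nu$. Use its entries as the expectations of the corresponding placed words, and set all other non-identity Pauli expectations to zero. This defines a state because $\sum|A_{ij}|\le1$. Label it by the sign of $\operatorname{Tr}A$.

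The view matrix $V=I$ is always correct. In general the score difference is $b+\langle V,A\rangle$. By spherical symmetry, the best rule based on $\langle V,A\rangle$ uses its sign and has accuracy $\frac12+\frac1\pi\arcsin\mu$, where
$$\mu=\frac{|\operatorname{Tr}V|}{\sqrt\nu\,\|V\|_F}\le\sqrt{\frac{\operatorname{rank}V}{\nu}} .$$
Lemma 2 bounds the rank. ∎

For the parameters of [3] ($n=10$, $k=2$, $s=1$), apply the same argument to the five real full words on five windows. Their coefficient matrix has rank at most one. Every circuit and optimizer is then limited to $\frac12+\frac1\pi\arcsin(1/\sqrt5)<65\%$, against 100% for the eight observables of Section 3.3.

### 4.3 Comparison with the whale optimization algorithm

We analyse Algorithm 3 of [3]. Its $N_w$ whales start uniformly in a box. In iteration $t\le T$, let $a=2(T-t+1)/T$, and draw $A\in[-a,a]$, $C\in[0,2]$ and $l\in[-1,1]$ uniformly. With probability $1/2$ each, a whale at $x$ moves coordinatewise to
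$$v=y-A|Cy-x|\qquad\text{or}\qquad v=y+c(l)\,|y-x|,\quad c(l)=e^{\beta l}\cos2\pi l .$$
Here $y$ is the best point so far, except that the first rule uses a random whale when $|A|\ge1$. The result is clipped to the box.

Many such heuristics are observed to favour the origin [20]. The next theorem bounds the speed of WOA away from it.

**Theorem 5.** There is $\alpha>0$, depending only on $\beta$, with the following property. Suppose a point of the box has a coordinate at distance at least $\kappa>0$ from zero and from both bounds. Then, for every objective, WOA visits the $r$-neighbourhood of that point with probability at most $60N_wT(r/\kappa)^\alpha$.

*Proof.* Work in that coordinate, call the target value $x^\circ$, and put $\varphi(x)=(\kappa/|x-x^\circ|)^\alpha$ with $\alpha<1/2$. Clipping increases $\varphi$ by at most one. We use repeatedly that $\mathbb E|\xi|^{-\alpha}\le2h^{-\alpha}$ when $\xi$ is uniform on an interval of half-length $h$.

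*First rule.* Fix $x$ and $y$, and put $D=|Cy-x|$.

- If $|y|\ge\kappa/2$, averaging over $A$ and then $C$ gives $\mathbb E\varphi(v)\le4(\kappa/(a|y|))^\alpha\le6a^{-\alpha}$.
- If $|y|<\kappa/2$, then $|y-x^\circ|>\kappa/2$. When $aD\le\kappa/4$, we have $\varphi(v)\le4^\alpha$. Otherwise averaging over $A$ gives at most $2\cdot4^\alpha$. Both are at most $6a^{-\alpha}$.

Adding the bounds for the two possible choices of $y$ gives $\mathbb E\varphi(v)\le12a^{-\alpha}$.

*Second rule.* The derivatives $c'$ and $c''$ have no common zero. So $[-1,1]$ splits into finitely many intervals, on each of which one of them is bounded away from zero. It follows that $\Pr(|c(l)-c_0|\le\delta)=O(\sqrt\delta)$, uniformly in $c_0$.

Put $z=y-x^\circ$ and $D=|y-x|$, and scale so that $|z|+D=1$. If $D\le1/(2+2\max|c|)$, then $|z+cD|\ge1/2$. Otherwise the preceding estimate applies. In both cases $\Pr(|z+cD|\le\delta)\le C_0\sqrt\delta$ for a constant $C_0$. Therefore
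$$\mathbb E|z+cD|^{-\alpha}\le1+\frac{2\alpha C_0}{1-2\alpha}\le\frac32$$
for small enough $\alpha$. Since $|x-x^\circ|\le|z|+D$, this gives $\mathbb E\varphi(v)\le\frac32\varphi(x)$.

*Summation.* For each whale, $\mathbb E\varphi_1\le2$ and
$$\mathbb E\varphi_{t+1}\le1+\tfrac34\,\mathbb E\varphi_t+6a_t^{-\alpha},\qquad \sum_{t\le T}a_t^{-\alpha}\le2T .$$
Hence $\sum_t\mathbb E\varphi_t\le4(2+13T)\le60T$. Markov's inequality and a union bound over the whales finish the proof. ∎

Apply this to the head objective $J$ with the circuit fixed. An $\varepsilon$-optimal head lies within $\sqrt{2\varepsilon/\lambda}$ of the minimizer. If one optimal weight is at distance $\kappa$ from zero and the bounds, success with probability $1/2$ requires
$$N_wT\ge\frac1{120}\Big(\frac{\lambda\kappa^2}{2\varepsilon}\Big)^{\alpha/2}.$$
Theorem 3 optimizes the circuit as well, in time polynomial in $\log(1/\varepsilon)$.

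Table 1 summarizes the comparison under the VSQC parity readout.

**Table 1.** Width two. Circuit counts are for real data, with general data in parentheses.

| Method | Circuits | CNOTs per circuit | Guarantee |
|---|---|---|---|
| VSQC-WOA [3] | 1 | at least 3 | none |
| Theorem 3 | 1 | 1 | global optimum with weight decay |
| Pauli features as in [8] | 9 (15) | at most 1 | matches every VSQC |
| Theorem 1(a), any $K$ | 8 (13) | 1 | matches every VSQC; smallest fixed family |
| Theorem 1(b), $K=2$ | 7 (12) | 1 | matches every VSQC; fewer is NP-hard |

## 5 Conclusion

Both heuristic choices in VSQC-WOA can be replaced by provably optimal ones. One CNOT gate gives every two-qubit shadow circuit. Binary training is polynomial from $q$ circuits onward and NP-hard below that number. With weight decay, even the one-circuit model can be trained globally, at a precision rate that WOA cannot match.

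The results have limits. The algorithmic guarantees concern training loss with given expectation values, so they make no claim about shot noise or MNIST test accuracy. The polynomial in Theorem 3 has high degree, which makes Algorithm 1 the practical method. The hard instances use mixed states, growing $n$ and exponentially small margins, and the task in Proposition 4 also uses mixed states. The one case Theorem 1 leaves open is $s=q$ with $K\ge3$ and $k\ge2$.

## References

[1] Li G, Song Z, Wang X. VSQL: Variational shadow quantum learning for classification. 2021, *Proc. AAAI* 35(9): 8357–8365.

[2] Dong Y, Zhu T, Fu Y, et al. Variational shadow quantum neural network based on immune optimisation algorithm. 2024, *Quantum Inf. Process.* 23: 155.

[3] Wu S, Song X, Dong Y, Jia F. Research of the variational shadow quantum circuit based on the whale optimization algorithm in image classification. 2025, arXiv:2505.09994.

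[4] Mirjalili S, Lewis A. The whale optimization algorithm. 2016, *Adv. Eng. Softw.* 95: 51–67.

[5] Shende V V, Markov I L. Quantum circuits for incompletely specified two-qubit operators. 2005, *Quantum Inf. Comput.* 5(1); arXiv:quant-ph/0401162.

[6] Schuld M. Supervised quantum machine learning models are kernel methods. 2021, arXiv:2101.11020.

[7] Bittel L, Kliesch M. Training variational quantum algorithms is NP-hard. 2021, *Phys. Rev. Lett.* 127: 120502.

[8] Huang P-W, Rebentrost P. Post-variational quantum neural networks. 2023, arXiv:2307.10560.

[9] Basheer A, Feng Y, Ferrie C, Li S. Alternating layered variational quantum circuits can be classically optimized efficiently using classical shadows. 2022, arXiv:2208.11623.

[10] Bermejo P, Braccia P, Rudolph M S, et al. Quantum convolutional neural networks are effectively classically simulable. 2024, arXiv:2408.12739.

[11] Koh D E, Mundo T, Sakos I, Varvitsiotis A. Training variational quantum algorithms is NP-hard, even locally. 2026, arXiv:2610.05128.

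[12] Brutzkus A, Globerson A. Globally optimal gradient descent for a ConvNet with Gaussian inputs. 2017, arXiv:1702.07966.

[13] Bartan B, Pilanci M. Neural spectrahedra and semidefinite lifts. 2021, arXiv:2101.02429.

[14] Grötschel M, Lovász L, Schrijver A. *Geometric Algorithms and Combinatorial Optimization.* 1988, Springer.

[15] Renegar J. On the computational complexity of approximating solutions for real algebraic formulae. 1992, *SIAM J. Comput.* 21(6): 1008–1025.

[16] Barenco A, Bennett C H, Cleve R, et al. Elementary gates for quantum computation. 1995, *Phys. Rev. A* 52: 3457.

[17] Golub G H, Pereyra V. The differentiation of pseudo-inverses and nonlinear least squares problems whose variables separate. 1973, *SIAM J. Numer. Anal.* 10: 413–432.

[18] Pardalos P M, Vavasis S A. Quadratic programming with one negative eigenvalue is NP-hard. 1991, *J. Global Optim.* 1: 15–22.

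[19] Matsui T. NP-hardness of linear multiplicative programming and related problems. 1996, *J. Global Optim.* 9: 113–119.

[20] Kudela J. The evolutionary computation methods no one should use. 2023, arXiv:2301.01984.
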